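\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\Cl}{\mathrm{Cl}}

\title{\Large\textbf{The range of the Smith--Thom inequality\\ for real algebraic stacks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
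\maketitle

\begin{abstract}\noindent\emph{Ambrosi and de Gaay Fortman conjectured that the total mod $2$ Betti number of the real locus of a real Deligne--Mumford stack is at most that of its complex inertia. We prove this for all smooth stacky curves, for all smooth stacky surfaces whose generic stabilizer has odd order, and for all gerbes over smooth surfaces. In arbitrary dimension, we prove it for all quotients by finite group schemes with cyclic Sylow $2$-subgroups. Explicit examples show that each of these results is sharp.}
\end{abstract}

\section{Introduction}

This paper determines the dimensions, and the finite groups, for which the Smith--Thom inequality extends to real Deligne--Mumford stacks in the form proposed in \cite{AG1,AG2}.

\subsection{Smith--Thom inequality for varieties and stacks.}
Write $h^*(Y)=\dim \mathrm H^*(Y,\ZZ/2)$. For a real variety $X$, Smith theory gives
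\begin{equation}\label{smith}
h^*(X(\RR))\le h^*(X(\CC)).
\end{equation}
By a \emph{real stack} we mean a separated Deligne--Mumford stack $\X$ of finite type over $\RR$. The isomorphism classes of its real objects form a topological space $|\X(\RR)|$. Likewise, the complex objects equipped with an automorphism give a space $|\mathcal I_\X(\CC)|$.

\begin{conjecture}[{\cite[Conjecture 1.7]{AG1}}]\label{conj}
Every real stack $\X$ satisfies
\begin{equation}\label{ST}
h^*(|\X(\RR)|)\le h^*(|\mathcal I_\X(\CC)|).
\end{equation}
\end{conjecture}

For classifying stacks this is \cite[Proposition 1.8]{AG1}, by an argument of Sawin. In \cite{AG2}, Ambrosi and de Gaay Fortman prove \eqref{ST} for symmetric squares (Corollary 1.3), for proper stacks with finitely many stacky points (Theorem 1.5), for quotients of smooth curves by groups that are abelian or act faithfully (Theorem 1.6), for certain abelian split gerbes over smooth curves (Corollary 1.8), and for some gerbes over Enriques surfaces (Section 6). Theorems \ref{low} and \ref{cyclic} below contain all of these cases.

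\subsection{Smith--Thom for curves, surfaces and gerbes.}
Our first result allows arbitrary finite groups as stabilizers, and does not require properness.

\begin{theorem}\label{low}
Inequality \eqref{ST} holds for a real stack $\X$ in each of the following cases.
\begin{enumerate}
\item $\X$ is smooth of dimension one.
\item $\X$ is smooth of dimension two, and its generic stabilizers have odd order.
\item $\X$ is a gerbe over a smooth surface, or over a possibly singular curve.
\end{enumerate}
\end{theorem}

The gerbes in item 3 need not be split or abelian. For items 1 and 3, we twist the real structure of the inertia by inversion and compare two permutation characters of the monodromy. For item 2, we compare two sheaves on the real locus of the coarse space. Their discrepancy at a point is controlled by the signs of certain invariant polynomials.

\subsection{Smith--Thom in arbitrary dimension.}
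The second result allows any dimension and any singularities. Let $\Gamma_x$ be the automorphism group of $x\in|\X(\CC)|$. Call $x$ an \emph{isolated stacky point} if it is an isolated point of the locus where $\Gamma_x\ne1$.

\begin{theorem}\label{cyclic}
Let $\X$ be a real stack and $\mathcal L$ a line bundle on $\X_\CC$. Suppose that, for every $x$ that is not an isolated stacky point, the Sylow $2$-subgroups of $\Gamma_x$ are cyclic and each element of order $4$ of $\Gamma_x$ acts on the fiber $\mathcal L_x$ by $\pm i$. Then \eqref{ST} holds for $\X$.
\end{theorem}

If no stabilizer has order divisible by $4$, the trivial line bundle will do. The theorem also applies to separated Deligne--Mumford quotients $[X/\mathbb G_m]$, such as substacks of weighted projective stacks. For finite quotients it gives the following.

\begin{corollary}\label{quot}
Let $\Gamma$ be a finite $\RR$-group scheme such that $\Gamma(\CC)$ has cyclic Sylow $2$-subgroups. Then \eqref{ST} holds for $[X/\Gamma]$, for every real variety $X$ with an action of $\Gamma$.
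\end{corollary}

\subsection{The exact range.}
One step beyond each of these results, the inequality fails. This leads to two classifications, by dimension and by group.

\begin{theorem}\label{dim}
Let $d\ge0$. Inequality \eqref{ST} holds
\begin{enumerate}
\item for all real stacks of dimension $d$ if and only if $d=0$;
\item for all smooth real stacks of dimension $d$ if and only if $d\le1$;
\item for all smooth real stacks of dimension $d$ with trivial generic stabilizers if and only if $d\le2$;
\item for all real stacks that are gerbes over a smooth variety of dimension $d$ if and only if $d\le2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{groups}
Let $\Gamma$ be a finite group, viewed as a constant $\RR$-group scheme. Inequality \eqref{ST} holds
\begin{enumerate}
\item for all real stacks whose stabilizers embed in $\Gamma$ if and only if $4\nmid\#\Gamma$;
\item for all quotients $[X/\Gamma]$ of real varieties if and only if the Sylow $2$-subgroups of $\Gamma$ are cyclic.
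\end{enumerate}
\end{theorem}

The examples for items 1, 2 and 4 of Theorem \ref{dim} have projective coarse spaces. The example for item 3 is affine, and we do not know whether a proper one exists in dimension three. Nor do we know whether a three-dimensional example in item 4 can be split.

\subsection{Organization of the paper.}
Section \ref{prelim} sets up local charts and recalls two facts on finite groups. Theorem \ref{cyclic} and its corollary are proved in Section \ref{seccyclic}. Section \ref{seccurves} treats gerbes and curves, and Section \ref{secsurf} treats surfaces. Section \ref{secsharp} contains the examples and the proofs of Theorems \ref{dim} and \ref{groups}.

\section{Notation and preliminaries}\label{prelim}

\subsection{Spaces and sheaves.}
Put $\FF=\ZZ/2$ and $G=\mathrm{Gal}(\CC/\RR)=\langle\sigma\rangle$. For a sheaf $\mathcal F$ of $\FF$-vector spaces on $Y$, let $h^*(\mathcal F)=\dim\mathrm H^*(Y,\mathcal F)$. All our spaces are semialgebraic and all our sheaves are constructible, so these numbers are finite. For a morphism $\varphi\colon\mathcal F\to\mathcal F'$, the long exact sequences give
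\begin{equation}\label{sub}
|h^*(\mathcal F)-h^*(\mathcal F')|\le h^*(\ker\varphi)+h^*(\operatorname{coker}\varphi).
\end{equation}
Inequality \eqref{smith} is a statement about involutions of topological spaces \cite[Chapter III]{Bre}. We use it also for separated algebraic spaces of finite type over $\RR$.

\subsection{Groups.}
Let $\Cl(\Gamma)$ be the set of conjugacy classes of a finite group $\Gamma$. A \emph{graded group} is a finite group $\tG$ with a subgroup $\Gamma$ of index two. The elements of $\Gamma$ are \emph{even} and the others are \emph{odd}. Two odd elements are conjugate under $\tG$ if and only if they are conjugate under $\Gamma$. Conjugation by any odd element defines the same involution $\sigma$ of $\Cl(\Gamma)$, whose fixed classes we call \emph{stable}. Put
\[
S(\tG)=\{\text{odd involutions}\}/\text{conjugation},\qquad
T(\tG)=\{c\in\Cl(\Gamma)\mid \sigma(c)=c^{-1}\}.
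\]
If $S(\tG)\neq\emptyset$, the choice of an odd involution makes $G$ act on $\Gamma$ and identifies $S(\tG)$ with $\mathrm H^1(G,\Gamma)$.

The next two lemmas are standard; for the first, compare \cite{BW,DD}.

\begin{lemma}\label{coset}
Let $K$ be a normal subgroup of a finite group $H$ with $H/K$ cyclic, and let $\rho\in H/K$. The number of conjugacy classes of $H$ that map to $\rho$ equals the number of $H$-orbits in $\Cl(K)^\rho$.
\end{lemma}
\begin{proof}
For $a,b\in H/K$, let $n(a,b)$ count the commuting pairs in $H$ that lift $(a,b)$. Then $n(a,b)=n(b,a)=n(a,ab)$. By the Euclidean algorithm, $n(a,b)=n(d,1)$ for a generator $d$ of $\langle a,b\rangle$. Moreover $n(d,1)=\#K\cdot\#\Cl(K)^d$. Hence
\[
\frac1{\#H}\sum_{b\in H/K}n(\rho,b)=\frac1{\#(H/K)}\sum_{b\in H/K}\#\Cl(K)^{\langle\rho,b\rangle}.
\]
By Burnside's orbit formula, these are the two numbers in the statement.
\end{proof}

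In particular, every graded group satisfies
\begin{equation}\label{sawin}
\#S(\tG)\le\#\Cl(\Gamma)^\sigma .
\end{equation}
This is a form of Sawin's bound \cite[Lemma 6.1]{AG1}.

\begin{lemma}\label{odd}
A surjection of finite groups with kernel of odd order induces a bijection on conjugacy classes of involutions.
\end{lemma}
\begin{proof}
The preimage of a subgroup of order two has Sylow $2$-subgroups of order two, and these are conjugate under the kernel.
\end{proof}

We also use that a finite group with a cyclic Sylow $2$-subgroup has a normal $2$-complement, and that a non-cyclic $2$-group contains $(\ZZ/2)^2$ or the quaternion group $Q_8$ \cite[Chapters 5 and 6]{Isa}.

\subsection{Algebraic stacks and their charts.}\label{charts}
Let $\X$ be a real stack with coarse moduli space $M$. Throughout, we write
\[
R=|\X(\RR)|,\qquad I=|\mathcal I_\X(\CC)|,\qquad f\colon R\to M(\RR).
\]
Choose an \'etale presentation $U\to\X$ with $U$ affine. Consider the topological groupoid on $U(\CC)$ whose even arrows are the isomorphisms in $\X(\CC)$, and whose odd arrows $u\to u'$ are the even arrows $\sigma(u)\to u'$. It is \'etale, and it is proper because $\X$ is separated. The space $I$ consists of the even loops up to conjugation by even arrows. By \cite[Theorem 1.4]{AG1}, $R$ is homeomorphic to the space of odd loops with trivial square, up to the same conjugation.

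Let $u\in U(\CC)$ lie over $x\in M(\RR)$. Its isotropy group is a graded group $\tG_x$ with even part $\Gamma_x$. As for any proper \'etale groupoid (cf.\ \cite[Proposition 5.30]{MM}), $u$ has arbitrarily small open neighbourhoods $V$ on which the groupoid is given by an action of $\tG_x$. We call $V$ a \emph{chart} at $x$. Over $W=V/\Gamma_x\subset M(\CC)$ we have
\begin{equation}\label{chart}
\begin{aligned}
I|_W&=\{(v,g)\mid g\in\Gamma_x,\ gv=v\}/\Gamma_x,\\
R|_W&=\{(v,s)\mid s\in\tG_x\text{ an odd involution},\ sv=v\}/\Gamma_x .
\end{aligned}
\end{equation}
Complex conjugation on $W$ and $I|_W$ is induced by any odd element. The first formula also holds near non-real points, where one uses even arrows only.

Thus $I\to M(\CC)$ and $f$ are proper, with finite fibers $\Cl(\Gamma_x)$ and $S_x:=S(\tG_x)$ (cf.\ \cite[Theorem 1.4]{AG2}). It follows that
\[
h^*(R)=h^*(f_*\FF),\qquad (f_*\FF)_x=\FF^{S_x}.
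\]
A function $\phi\colon S_x\to\FF$ extends to the section $(v,s)\mapsto\phi(s)$. The germ of this section at a real point $y=[v]$ is the pull-back of $\phi$ along the map $S_y\to S_x$ induced by $\tG_y=\mathrm{Stab}(v)\subset\tG_x$.

If $\X$ is smooth, the action can be linearized. We then take $V$ to be a ball in $\CC^d$ centered at $u=0$, with even elements acting unitarily and odd elements anti-unitarily. The kernel of the action of $\Gamma_x$ is the generic stabilizer.

Finally, let $\X=[X/\Gamma]$ with $X$ quasi-projective. By \cite[Theorem 1.2 and Proposition 2.2]{AG2}, formulas \eqref{chart} hold globally, with $X(\CC)$ and $\Gamma(\CC)\rtimes G$ in place of $V$ and $\tG_x$. For constant $\Gamma$ they read
\begin{equation}\label{global}
I=\coprod_{[g]\in\Cl(\Gamma)}X(\CC)^g/Z(g),\qquad
R=\coprod_{[\gamma]\in\Cl(\Gamma),\ \gamma^2=1}X_\gamma(\RR)/Z(\gamma),
\end{equation}
where $Z(g)$ is the centralizer of $g$ and $X_\gamma(\RR)$ is the fixed locus of $\gamma\sigma$.

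\section{Smith--Thom for cyclic Sylow subgroups}\label{seccyclic}

As in the proof of \cite[Theorem 1.5]{AG2}, we compare $f_*\FF$ with the constant sheaf. The new point is that the difference has rank at most one along each stratum.

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $\Sigma\subset M(\CC)$ be the finite set of isolated stacky points. For $k\ge1$, let $I_k\subset I$ consist of the automorphisms of order $2^k$ of points outside $\Sigma$. This set is open and closed in $I$. Its image is the closed algebraic subset
\[
M_k=\{x\in M(\CC)\setminus\Sigma\mid 2^k\text{ divides }\#\Gamma_x\}.
\]
Put $Z_k=M_k\cap M(\RR)$. Let $\mathcal E$ be the direct sum of the kernel and the cokernel of $\FF\to f_*\FF$. Then $\dim\mathcal E_x=|\#S_x-1|$, and \eqref{sub} gives
\[
h^*(R)\le h^*(M(\RR))+h^*(\mathcal E).
\]
By Lemma \ref{odd}, $\#S_x=1$ when $\#\Gamma_x$ is odd. So $\mathcal E$ is supported on the disjoint union of the closed sets $\Sigma\cap M(\RR)$ and $Z_1$.

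\medskip\noindent\textbf{Step 1:} \emph{The restriction of $\mathcal E$ to $Z_k\setminus Z_{k+1}$ is a direct summand of $\FF$.}

Let $x\in Z_k\setminus Z_{k+1}$, and let $N$ be the normal $2$-complement of $\Gamma_x$. It is characteristic, hence normal in $\tG_x$. By Lemma \ref{odd}, $S_x=S(\tG_x/N)$. This set is empty or in bijection with $\mathrm H^1(G,\Gamma_x/N)$, a cyclic group killed by $2$. Thus $\#S_x\le2$ and $\dim\mathcal E_x\le1$.

If $y\in Z_k$ is close to $x$, then $\tG_y$ contains a Sylow $2$-subgroup of $\tG_x$. It therefore surjects onto $\tG_x/N$ with kernel of odd order, and $S_y\to S_x$ is bijective. So $\mathcal E$ is locally constant along $Z_k\setminus Z_{k+1}$. As its rank is at most one, it is $0$ or $\FF$ on each connected component.

\medskip\noindent\textbf{Step 2:} \emph{An upper bound for $h^*(R)$.}

Step 1 and the exact sequence of the pair $(Z_k,Z_{k+1})$ give
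\begin{align*}
h^*(\mathcal E|_{Z_k})&\le h^*(\mathcal E|_{Z_{k+1}})+\dim\mathrm H^*(Z_k,Z_{k+1};\FF)\\
&\le h^*(\mathcal E|_{Z_{k+1}})+h^*(Z_k)+h^*(Z_{k+1}).
\end{align*}
At a real point $x\in\Sigma$ we have $\dim\mathcal E_x\le\#\Cl(\Gamma_x)-1$, by \eqref{sawin} and because $\Gamma_x\ne1$. Summing, and applying \eqref{smith} to $M$ and to the $M_k$, we obtain
\begin{equation}\label{upper}
h^*(R)\le h^*(M(\CC))+h^*(M_1)+2\sum_{k\ge2}h^*(M_k)+\sum_{x\in\Sigma}(\#\Cl(\Gamma_x)-1).
\end{equation}

\medskip\noindent\textbf{Step 3:} \emph{The right hand side of \eqref{upper} is at most $h^*(I)$.}

For $x\in M_1$, all involutions of $\Gamma_x$ are conjugate. Hence $I_1\to M_1$ is a proper bijection, and so a homeomorphism.

Let $k\ge2$ and $x\in M_k$. The character of $\Gamma_x$ on $\mathcal L_x$ is injective on a Sylow $2$-subgroup, since it is injective on its subgroup of order $4$. So for each primitive $2^k$-th root of unity $\zeta$, exactly one class of elements of order $2^k$ acts by $\zeta$. The scalar $\zeta$ is locally constant on $I_k$. Therefore $I_k$ is a disjoint union of $2^{k-1}\ge2$ copies of $M_k$.

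The identity section $M(\CC)$, the $I_k$, and the non-trivial classes over $\Sigma$ are disjoint open and closed subsets of $I$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
The quotient of $\Gamma(\CC)$ by its normal $2$-complement is cyclic. A faithful character of this quotient defines a line bundle on $[X/\Gamma]_\CC$ as in Theorem \ref{cyclic}.
\end{proof}

\section{Smith--Thom for gerbes and stacky curves}\label{seccurves}

Let $\tau\colon I\to I$ be the composition of complex conjugation with the inversion $(x,g)\mapsto(x,g^{-1})$. It is a second real structure on the coarse space of the inertia, so \eqref{smith} applies to it. Its fixed points over $x\in M(\RR)$ form the set $T(\tG_x)$.

\subsection{Comparison of monodromy actions.}

\begin{lemma}\label{char}
Let $\widetilde K$ be a graded group with even part $K$, and let $\gamma$ be an automorphism of $\widetilde K$ preserving $K$. Then $\#S(\widetilde K)^\gamma\le\#T(\widetilde K)^\gamma$.
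\end{lemma}
\begin{proof}
Let $\widehat S,\widehat T\subset\widetilde K$ be the unions of the classes in $S(\widetilde K)$ and in $T(\widetilde K)$. For $k\in K$, let $\gamma_k$ be $\gamma$ followed by conjugation by $k$. Given a $K$-conjugacy class, the average over $k$ of its number of $\gamma_k$-fixed points is $1$ if $\gamma$ preserves the class, and $0$ otherwise. So it suffices to show that $\#\widehat S^{\gamma_k}\le\#\widehat T^{\gamma_k}$ for each $k$.

We may assume that there is an element $s_0\in\widehat S^{\gamma_k}$. For $s\in\widehat S^{\gamma_k}$, the product $ss_0$ is even, is fixed by $\gamma_k$, and is conjugated to its inverse by $s_0$. Thus $s\mapsto ss_0$ is an injection $\widehat S^{\gamma_k}\to\widehat T^{\gamma_k}$.
\end{proof}

In low dimension, such an inequality of permutation characters controls the cohomology of coverings.

\begin{lemma}\label{mono}
Let $O$ be a connected semialgebraic space homotopy equivalent to a finite graph, or a closed connected surface, or a connected effective one-dimensional orbifold. Let $\pi$ be its (orbifold) fundamental group. For a finite $\pi$-set $E$, let $O_E$ be the underlying space of the associated covering. If $\#E^\gamma\le\#(E')^\gamma$ for all $\gamma\in\pi$, then $h^*(O_E)\le h^*(O_{E'})$.
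\end{lemma}
\begin{proof}
By Burnside's formula, $\#(E/\pi')\le\#(E'/\pi')$ for every subgroup $\pi'\subset\pi$. The lemma thus follows from the formulas below, which cover all cases:
\[
h^*(O_E)=\begin{cases}
h^*(O)\cdot\#E& O\text{ a simply connected space},\\
2\,\#(E/\pi)-\chi(O)\cdot\#E& O\simeq\text{a graph},\ \chi(O)\le0,\\
4\,\#(E/\pi)-\chi(O)\cdot\#E& O\text{ a closed surface},\ \chi(O)\le0,\\
\#E+2\,\#E^\gamma& O=\PP^2(\RR),\ \pi=\langle\gamma\rangle,\\
\#(E/\pi)& O=[\RR/\pm1],\\
\#(E/\ZZ)& O=[\RR/(\ZZ\rtimes\pm1)].
\end{cases}
\]
The second and third follow from the multiplicativity of $\chi$ and, for surfaces, from Poincar\'e duality. For the fourth, a fixed point gives a copy of $\PP^2(\RR)$ and a free orbit gives a sphere. For the last, assume that $E$ is transitive. If a stabilizer contains a reflection, then $O_E$ is a closed interval and $\ZZ$ has one orbit. Otherwise $O_E$ is a circle and $\ZZ$ has two orbits. The remaining two formulas are clear.
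\end{proof}

\subsection{Gerbes.}

\begin{proof}[Proof of Theorem \ref{low}(3)]
Since $\X\to M$ is a gerbe, $\Gamma_x$ acts trivially on a chart at $x$. Hence $\tG_y=\tG_x$ for all real points $y$ in the chart. By \eqref{chart}, the maps $R\to M(\RR)$ and $I^\tau\to M(\RR)$ are coverings with fibers $S(\tG_x)$ and $T(\tG_x)$. Covering a loop at $x$ by charts, we see that it acts on both fibers through one automorphism of the graded group $\tG_x$.

Each component of $M(\RR)$ is a closed surface or is homotopy equivalent to a finite graph. Lemmas \ref{char} and \ref{mono}, followed by \eqref{smith}, give $h^*(R)\le h^*(I^\tau)\le h^*(I)$.
\end{proof}

\subsection{Smooth stacky curves.}
The final count in the next proof extends the one made for faithful actions in \cite[Section 4.3]{AG2}.

\begin{proof}[Proof of Theorem \ref{low}(1)]
Components of dimension zero are covered by \eqref{sawin}, so we may assume that $\X$ is connected of dimension one. A chart at a real point $x$ is a disk $V$. Let $K$ be the kernel of the action of $\Gamma_x$ on $V$. Then $\Gamma_x/K=\mu_n$ acts by rotations, and each odd element $\bar s$ of $\tG_x/K$ acts as the reflection in a diameter. Let $\widetilde K_{\bar s}\subset\tG_x$ be the preimage of $\langle\bar s\rangle$. It is a graded group with even part $K$.

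\medskip\noindent\textbf{Step 1:} \emph{Replacing $R$ by another covering.}

The quotients $[\{(v,\bar s)\mid \bar s\text{ odd},\ \bar sv=v\}/\mu_n]$ glue to a one-dimensional orbifold $O$. It is effective, since the centralizer $\mu_n\cap\{\pm1\}$ of $\bar s$ acts faithfully on $V^{\bar s}$. Adding to $(v,\bar s)$ an element of $S(\widetilde K_{\bar s})$, respectively of $T(\widetilde K_{\bar s})$, defines two finite orbifold coverings of $O$. By \eqref{chart}, the underlying space of the first is $R$. Let $R'$ be the underlying space of the second.

An arrow $(v,\bar s)\to(v',\bar s')$ of $O$ lifts to an isomorphism in $\X(\CC)$. This gives an isomorphism $\widetilde K_{\bar s}\to\widetilde K_{\bar s'}$, well defined up to conjugation by $K$. Hence each element of the fundamental group of a component of $O$ acts on both fibers through one automorphism of $\widetilde K_{\bar s}$. Lemmas \ref{char} and \ref{mono} give $h^*(R)\le h^*(R')$.

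\medskip\noindent\textbf{Step 2:} \emph{Comparing $R'$ with the inertia.}

Let $N\subset I$ be the open and closed set of automorphisms that act trivially on a chart. Locally $N=(V\times\Cl(K))/\mu_n$. The class of $(v,c)$ is fixed by $\tau$ if and only if some odd $\bar s$ satisfies $\bar sv=v$ and $\bar s(c)=c^{-1}$. So forgetting $\bar s$ defines a proper surjection $q\colon R'\to N^\tau$.

For given $(v,c)$, these elements $\bar s$ form a coset of the stabilizer $B\subset\mu_n$ of $(v,c)$. Since $b\bar sb^{-1}=b^2\bar s$, the fiber of $q$ has $\#(B/B^2)$ elements. This number is $2$ if $v=0$, $n$ is even and $\rho=-1\in\mu_n$ fixes $c$. Otherwise it is $1$.

By Lemma \ref{coset}, the number of points over $x$ with two preimages is therefore at most the number of classes of $\Gamma_x$ that map to $\rho$. Each such class is an isolated point of $I\setminus N$. Applying \eqref{sub} to $\FF\to q_*\FF$, and then \eqref{smith}, we get
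\[
h^*(R')\le h^*(N^\tau)+h^*(I\setminus N)\le h^*(N)+h^*(I\setminus N)=h^*(I).\qedhere
\]
\end{proof}

\section{Smith--Thom for stacky surfaces}\label{secsurf}

In this section we prove Theorem \ref{low}(2). We may assume that $\X$ is connected of dimension two.

\subsection{Reduction to trivial generic stabilizer.}
Let $\X\to\X'$ be the rigidification along the generic stabilizer $K$ \cite[Theorem A.1]{AOV}. Its charts are those of $\X$, with $\tG_x$ replaced by $\tG_x/K$. Since $\#K$ is odd, Lemma \ref{odd} shows that the induced maps on real loci, and on the loci of automorphisms of order two, are bijective. They are proper, hence homeomorphisms. Moreover, over each isolated point of the inertia of $\X'$ lies at least one isolated point of $I$.

A \emph{reflection} is a non-trivial unitary map of $\CC^2$ that fixes a line pointwise; this line is its \emph{mirror}. Let $D\subset I$ be the open and closed set of automorphisms of order two that act on a chart as reflections. Let $e_x$ be the number of classes of $\Gamma_x$ without eigenvalue $1$. These classes are the isolated points of $I$ over $x$. We shall prove that
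\begin{equation}\label{surf}
h^*(R)\le h^*(M(\RR))+h^*(D^\sigma)+\sum_{x\in M(\RR)}e_x .
\end{equation}
By \eqref{smith} for $M$ and $D$, this implies \eqref{ST}. By the previous paragraph, it suffices to prove \eqref{surf} for $\X'$. So from now on $\Gamma_x\subset\mathrm U(2)$.

\subsection{Two sheaves on the real locus.}
Let $v\ne0$ be a vector in a chart that is fixed by an odd element. In suitable unitary coordinates $(z,w)$, the vector $v$ lies on the line $w=0$ and its stabilizer consists of the maps
\begin{equation}\label{normal}
(z,w)\mapsto(z,\zeta w),\qquad (z,w)\mapsto(\bar z,\zeta\bar w)\qquad(\zeta\in\mu_n).
\end{equation}
This group has one class of odd involutions if $n$ is odd. If $n$ is even it has two, represented by $\zeta=1$ and $\zeta=e^{2\pi i/n}$.

Let $\Sigma$ be the finite set of $x\in M(\RR)$ with $e_x>0$. If $g,h$ are reflections with distinct mirrors, then $gh$ has no eigenvalue $1$. Indeed, if $ghv=v$, then $hv-v=g^{-1}v-v$ is orthogonal to both mirrors, so it vanishes and $v$ lies on both. Hence for real $x\notin\Sigma$, the non-trivial elements of $\Gamma_x$ are reflections with a common mirror, and $\tG_x$ has the form \eqref{normal}.

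Let $\nu\colon D^\sigma\to M(\RR)$ be the projection, and put
\[
\mathcal Q=\operatorname{coker}(\FF\to f_*\FF),\qquad \mathcal D=\nu_*\FF .
\]
On $M(\RR)\setminus\Sigma$, both sheaves are supported on the closed set where $n$ is even, and both are locally constant of rank one along it. So there is a unique isomorphism $\theta\colon\mathcal D\to\mathcal Q$ over $M(\RR)\setminus\Sigma$. Let
\[
\mathcal P\subset\mathcal D\oplus\mathcal Q
\]
be the sheaf of pairs of sections that correspond under $\theta$ away from $\Sigma$.

The fiber $B_x=\nu^{-1}(x)$ is the set of stable classes of reflections of order two. A reflection in such a class commutes with an odd element. This element acts anti-unitarily on the two eigenlines, so it is an involution and it fixes a real line in the mirror. There are two consequences. First, $B_x=\emptyset$ if $S_x=\emptyset$. Second, $D^\sigma$ has no isolated points. So $\mathcal D$ has no non-zero sections supported on $\Sigma$, and $\mathcal P\to\mathcal Q$ is injective.

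\subsection{The local estimate.}

\begin{lemma}\label{local}
Let $x\in\Sigma$ with $S_x\ne\emptyset$, and let $r_x=\dim\operatorname{coker}(\mathcal P_x\to\mathcal D_x)$. Then
\[
\#S_x-1-\#B_x+2r_x\le e_x .
\]
\end{lemma}
\begin{proof}
We drop the index $x$ and fix an odd involution $s_0$. Write $e=e'+e''$, where $e'$ counts the stable classes without eigenvalue $1$ and $e''$ the non-stable ones. The eigenvalues of $s_0gs_0$ are the complex conjugates of those of $g$. So a stable class with an eigenvalue $1$ is trivial or belongs to $B$. By \eqref{sawin}, $\#S\le1+\#B+e'$. It remains to prove that $2r\le e''$.

\medskip\noindent\textbf{Step 1:} \emph{Semi-invariants.}

For a mirror $\ell$, choose a linear equation $\alpha_\ell$, and let $n_\ell$ be the order of its pointwise stabilizer in $\Gamma$. For $\beta\in B$, consider the usual discriminant
\[
\delta_\beta=\prod_\ell\alpha_\ell^{n_\ell},
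\]
where $\ell$ runs over the mirrors of the elements of $\beta$. All these exponents are even. The set of these mirrors is $\tG$-stable. So, after rescaling $\delta_\beta$, we have
\[
\delta_\beta(s_0v)=\overline{\delta_\beta(v)},\qquad \delta_\beta(gv)=\chi_\beta(g)\,\delta_\beta(v)\quad(g\in\Gamma)
\]
for a character $\chi_\beta$ of $\Gamma$. It follows that $\chi_\beta(s_0gs_0)=\overline{\chi_\beta(g)}$.

The character $\chi_\beta$ is trivial on every reflection $g\in\Gamma$. To see this, let $\ell$ be the mirror of $g$, and write $\delta_\beta=\alpha_\ell^k\delta'$ with $k\in\{0,n_\ell\}$ and $\delta'|_\ell\ne0$. The first factor is $g$-invariant, so $\delta'(gv)=\chi_\beta(g)\delta'(v)$. Now take $v\in\ell$.

Let $\Lambda$ be the group of characters generated by the $\chi_\beta$, and put $t=\dim_\FF\Lambda/\Lambda^2=\dim_\FF\Lambda[2]$.

\medskip\noindent\textbf{Step 2:} \emph{We have $r\le t$.}

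Consider the $m\in\ZZ^B$ with $\prod\chi_\beta^{m_\beta}=1$. Their reductions $\bar m$ form a subspace of codimension $t$ in $\FF^B=\mathcal D_x$. We show that each $\bar m$ lifts to $\mathcal P_x$. After adding multiples of $2\#\Gamma$, we may assume that all $m_\beta\ge0$.

The polynomial $\delta=\prod\delta_\beta^{m_\beta}$ is $\Gamma$-invariant, so $\delta(sv)=\overline{\delta(v)}$ for every odd $s$. If $s$ is an odd involution, $\delta$ is thus a non-zero real polynomial on the real plane $(\CC^2)^s$. Also $\delta=\eta^2$ for a complex polynomial $\eta$. On that plane $\mathrm{Re}(\eta)\,\mathrm{Im}(\eta)=0$, so one of the two factors vanishes identically. Hence $\delta$ has a constant sign $(-1)^{\phi(s)}$ there, away from its zeros. This defines a function $\phi\colon S\to\FF$, and so a germ of $\mathcal Q$ at $x$.

We claim that $(\bar m,\phi)\in\mathcal P_x$. Let $y=[v]\ne x$ be a real point whose stabilizer \eqref{normal} has $n$ even. The reflection $(z,w)\mapsto(z,-w)$ lies in a class $\beta\in B$, and the germ of $\bar m$ in $\mathcal D_y=\FF$ is $m_\beta$. The germ of $\phi$ in $\mathcal Q_y=\FF$ is $\phi(s)+\phi(s')$, where $s$ and $s'$ are the odd involutions with $\zeta=1$ and $\zeta=e^{2\pi i/n}$. Both fixed planes contain $v$. We have $w^n\ge0$ on the first and $w^n\le0$ on the second. Since $\delta=w^{nm_\beta}\delta'$ with $\delta'(v)\ne0$, we get $\phi(s)+\phi(s')=m_\beta$ in $\FF$. This proves the claim.

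\medskip\noindent\textbf{Step 3:} \emph{We have $2t\le e''$.}

We may assume that $t>0$, so that $\Gamma$ contains a reflection $\rho$ of order two. Evaluation gives a surjection
\[
\psi\colon\Gamma\to\mathrm{Hom}(\Lambda[2],\pm1)\simeq\FF^t .
\]
By Step 1, $\psi$ kills all reflections and is invariant under conjugation by $s_0$.

In each of the $2^t-1$ fibers of $\psi$ other than the kernel, choose an element $g$. Replacing $g$ by $g\rho$ if necessary, we may assume that $\det g\ne1$. As $g$ is neither trivial nor a reflection, it has no eigenvalue $1$. If its class were stable, its eigenvalues would be a conjugate pair $\lambda,\bar\lambda$, possibly with $\lambda=-1$, and then $\det g=1$. So $g$ and $s_0gs_0$ represent two distinct non-stable classes in this fiber. Therefore $e''\ge2(2^t-1)\ge2t$.
\end{proof}

\subsection{The global estimate.}

\begin{proof}[Proof of Theorem \ref{low}(2)]
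Let $\Sigma_0\subset\Sigma$ be the set where $S_x=\emptyset$. The kernel of $\FF\to f_*\FF$ is the skyscraper sheaf $\FF$ on $\Sigma_0$. By \eqref{sub},
\[
h^*(R)\le h^*(M(\RR))+\#\Sigma_0+h^*(\mathcal Q).
\]
The projections $\mathcal P\to\mathcal Q$ and $\mathcal P\to\mathcal D$ are isomorphisms away from $\Sigma$, and all three sheaves vanish on $\Sigma_0$. Let $x\in\Sigma\setminus\Sigma_0$ and $p_x=\dim\mathcal P_x$. At $x$, the first projection is injective with cokernel of dimension $\#S_x-1-p_x$. The second has cokernel of dimension $r_x$ and kernel of dimension $p_x-\#B_x+r_x$. By \eqref{sub} and Lemma \ref{local},
\[
h^*(\mathcal Q)\le h^*(\mathcal D)+\sum_{x\in\Sigma\setminus\Sigma_0}(\#S_x-1-\#B_x+2r_x)\le h^*(D^\sigma)+\sum_{x\in\Sigma\setminus\Sigma_0}e_x .
\]
Since $e_x\ge1$ on $\Sigma_0$, this proves \eqref{surf}.
\end{proof}

\section{Sharpness}\label{secsharp}

We give five quotient stacks with $h^*(R)>h^*(I)$, computed with the formulas at the end of Section \ref{charts}. Let
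\[
V_4=\{\epsilon\in\{\pm1\}^3\mid\epsilon_1\epsilon_2\epsilon_3=1\},
\]
and let $E$ be the real elliptic curve with $E(\CC)=\CC/(\ZZ+i\ZZ)$ and the usual conjugation. Its real locus consists of two circles, each preserved by translation by $\frac12$.

\subsection{Curves and surfaces.}

\begin{example}[A singular projective curve]\label{excurve}
Let $p(t_0,t_1)$ be a real binary quartic with four distinct real roots. Let $X\subset\PP(1,1,2,2,2)$ be the reduced curve
\[
y_1y_2=y_1y_3=y_2y_3=0,\qquad y_1^2+y_2^2+y_3^2=p(t_0,t_1).
\]
It is the union of the three double covers $X_i\colon y_i^2=p$ of $\PP^1$, glued at their four ramification points. Let $V_4$ act by changing the signs of the $y_i$, and put $\X=[X/V_4]$.

The quotient $X(\CC)/V_4$ consists of three spheres glued at four points, so $h^*=1+6+3$. The three non-trivial elements have fixed loci $X_1,X_2,X_3$, each with quotient a sphere. Hence $h^*(I)=16$.

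The twist $X_\epsilon$ is obtained by replacing $\sum y_i^2$ with $\sum\epsilon_iy_i^2$. So $X_\epsilon(\RR)/V_4$ is a graph whose vertices are the four roots. Over each of the four arcs of $\PP^1(\RR)$ between them, it has one edge for every $i$ with $\epsilon_ip>0$. For $\epsilon=1$ it has six edges and two components, so $h^*=6$. For $\epsilon\ne1$ it has six edges and is connected, so $h^*=4$. Hence $h^*(R)=18$.
\end{example}

\begin{example}[A smooth projective surface with generic stabilizer $\ZZ/2$]\label{exsurf}
Let $C\to\PP^1$ be a smooth real double cover with ten branch points, all real, and let $X=E\times C$. Let $\Gamma$ be the dihedral group of order $8$, generated by involutions $a$ and $b$. Let $a$ act by translation by $\frac12$ on $E$, and let $b$ act by the covering involution of $C$. The central element $z=(ab)^2$ acts trivially. Put $\X=[X/\Gamma]$.

Only the classes of $1$, $z$ and $b$ have fixed points, and $Z(b)=\langle b,z\rangle$. The first two each contribute $(E(\CC)/a)\times\PP^1(\CC)$ to $I$. The third contributes ten copies of $E(\CC)$. Hence $h^*(I)=8+8+40=56$.

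Both $C(\RR)/b$ and $C_b(\RR)/b$ consist of five closed intervals. So each of the classes of $1$, $z$ and $b$ contributes to $R$ the product of two circles with five intervals. Hence $h^*(R)\ge3\cdot20=60$.
\end{example}

\subsection{Threefolds.}

\begin{example}[A smooth threefold with trivial generic stabilizer]\label{exthree}
Let $Y\subset\mathbb A^3$ be the Danielewski surface $y^2=1+x^2z$. It is smooth, and $\iota(x,y,z)=(-x,-y,z)$ is a free involution of $Y$. Let $X\to Y\times\mathbb A^1_t$ be the cover defined by
\[
u_1^2=x^2-1,\qquad u_2^2=z,\qquad u_3^2=t^2-1 .
\]
The pair $(x,z)$ gives local coordinates on $Y$ along $z=0$, and $(x,y)$ does so along $x=\pm1$. So the three right hand sides define smooth divisors that cross normally, and $X$ is a smooth affine threefold. The group $\Gamma=\langle\iota\rangle\times V_4$ acts on $X$, with $V_4$ changing the signs of the $u_i$. The action is generically free. Put $\X=[X/\Gamma]$.

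\emph{The inertia.} Removing either of the lines $\{x=0,\ y=\pm1\}$ from $Y(\CC)$ leaves a copy of $\CC^2$, and the two copies meet in $\CC^*\times\CC$. So $Y(\CC)$ is homotopy equivalent to $S^2$. By the Gysin sequence, $F=Y(\CC)/\iota$ has the mod $2$ cohomology of $\PP^2(\RR)$, and $\mathrm H^1(F,\FF)$ is generated by the class $\omega$ of the double cover.

The curve $z(x^2-1)=0$ in $Y(\CC)$ is a cycle of four affine lines. Its image $\Delta\subset F$ consists of two affine lines meeting in two points, so it is homotopy equivalent to a circle. As the preimage of $\Delta$ is connected, $\omega|_\Delta\ne0$. Thus $\mathrm H^*(F,\Delta;\FF)$ has dimension one.

The map $\pi\colon X(\CC)/\Gamma\to F\times\CC$ is a double cover branched along $(\Delta\times\CC)\cup(F\times\{\pm1\})$. The cokernel of the injection $\FF\to\pi_*\FF$ is the extension by zero of the constant sheaf on the complement of the branch locus. By \eqref{sub} and the K\"unneth formula,
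\[
h^*(X(\CC)/\Gamma)\le h^*(F)+\dim\mathrm H^*(F,\Delta;\FF)\cdot\dim\mathrm H^*(\CC,\{\pm1\};\FF)=4 .
\]
The other elements with fixed points are the three non-trivial elements of $V_4$. Their fixed loci are $u_1=u_2=0$, $u_1=u_3=0$ and $u_2=u_3=0$. Modulo $\Gamma$, each is a disjoint union of two affine lines, with coordinate $t$, $y$ and $x$ respectively. Hence $h^*(I)\le10$.

\emph{The real locus.} Let $\gamma=(\iota^j,\epsilon)$. The quotient of $X_\gamma(\RR)$ by $\iota$ and by all eight sign changes is $N\times J$, where
\[
N=\{q\in Y_{\iota^j}(\RR)\mid\epsilon_1(x^2-1)\ge0,\ \epsilon_2z\ge0\}/\iota,\qquad J=\{t\in\RR\mid\epsilon_3(t^2-1)\ge0\}.
\]
The function $u_1u_2u_3$ is real and $\Gamma$-invariant on $X_\gamma(\RR)$. So $X_\gamma(\RR)/\Gamma$ consists of two copies of $N\times J$, glued along the zero locus of this function. In particular it retracts onto $N\times J$. We obtain the following contributions to $h^*(R)$.
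\begin{itemize}
\item For $j=0$ and $\epsilon=(+,+,+)$, both $N\simeq\{x\ge1,\ |y|\ge1\}$ and $J$ have two components. The contribution is at least $4$.
\item For $j=0$ and $\epsilon=(-,-,+)$, consider the segments $\{x=\pm1,\ |y|\le1\}$ and $\{y=\pm1,\ z=0,\ |x|\le1\}$. They form an $\iota$-stable circle lying over $N$. So $\omega|_N\ne0$ and $h^*(N)\ge2$. As $J$ has two components, the contribution is at least $4$.
\item For $j=0$ and $\epsilon=(+,-,-)$ or $(-,+,-)$, the set $N$ contains $(1,1,0)$. Each contributes at least $1$.
\item For $j=1$ and $\epsilon=(-,+,-)$, the coordinates $x,y$ are purely imaginary. This forces $x\ne0$, $z>0$ and $x^2-1<0$. So $N$ is an open half-plane and $X_\gamma(\RR)/\Gamma\simeq N\times S^1$. The contribution is $2$.
\end{itemize}
Hence $h^*(R)\ge12$.
\end{example}

\begin{example}[A gerbe over a smooth projective threefold]\label{exgerbe}
Let $X=E^3$. The commuting involutions
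\[
(z_1,z_2,z_3)\mapsto(z_1+\tfrac12,\,-z_2+\tfrac12,\,-z_3),\qquad (z_1,z_2,z_3)\mapsto(-z_1,\,z_2+\tfrac12,\,-z_3+\tfrac12)
\]
generate a group $H\simeq(\ZZ/2)^2$ that acts freely on $X$ and on $\mathbb T=(\RR/\ZZ)^3$. The quotient $\mathbb T/H$ is the Hantzsche--Wendt manifold \cite{HW}. Its first homology group is $(\ZZ/4)^2$, so $h^*(\mathbb T/H)=6$. For a proper subgroup $H'\subset H$, the quotient $\mathbb T/H'$ is the mapping torus of $\pm1$ on a two-torus, so $h^*(\mathbb T/H')=8$.

For any $H'\subset H$, the space $X(\RR)/H'$ consists of eight copies of $\mathbb T/H'$. Taking real parts exhibits $X(\CC)/H'$ as a fiber product of three circle bundles over $\mathbb T/H'$, each with a section. By the Gysin sequence, it too has $h^*=8\,h^*(\mathbb T/H')$. Thus, for every finite $H$-set $P$,
\begin{equation}\label{hw}
h^*\bigl((X(\CC)\times P)/H\bigr)=h^*\bigl((X(\RR)\times P)/H\bigr)=64\,\#(P/H)-16\,\#P^H .
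\end{equation}

Let $\Omega$ be the disjoint union of the three $H$-sets $H/H'$ with $\#H'=2$. Write $\FF^\Omega=A\sqcup A'$, according to whether the sum of the values is $0$ or $1$. The group $\FF^\Omega\rtimes H$ is graded, with even part $A\rtimes H$. Conjugation by a fixed element of $A'$ defines an $\RR$-group scheme $\Gamma$ with $\Gamma(\CC)=A\rtimes H$ and $\Gamma(\CC)\rtimes G=\FF^\Omega\rtimes H$. It acts on $X$ through $H$, and $\X=[X/\Gamma]$ is a gerbe over $X/H$. The elements of $A'$ act on $X(\CC)$ by complex conjugation. So $I=(X(\CC)\times A)/H$, while $(X(\RR)\times A')/H$ is open and closed in $R$.

Each $h\in H$ fixes a point of $\Omega$, hence a point of $A'$. As $A'$ is a torsor under $A$, this gives $\#(A')^h=\#A^h$. By Burnside's formula, $\#(A'/H)=\#(A/H)$. On the other hand, all eight $H$-invariant functions on $\Omega$ lie in $A$. By \eqref{hw}, $h^*(R)\ge h^*(I)+128$.
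\end{example}

\subsection{Cyclic stabilizers.}
The last example shows that the line bundle in Theorem \ref{cyclic} cannot be omitted.

\begin{example}[A quotient by $Q_8$ with cyclic stabilizers]\label{exq}
Let $X\subset\mathbb A^5$ be the quadric $x_1^2+\dots+x_4^2-y^2=1$. Let $Q_8=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ act through $Q_8/\pm1$, by $\mathbf i(x,y)=(x,-y)$ and $\mathbf j(x,y)=(-x,y)$. Put $\X=[X/Q_8]$. As $\mathbf k$ has no fixed point, the stabilizers are cyclic of order $2$ or $4$.

The space $X(\CC)$ deformation retracts equivariantly onto the sphere $S^4$ on which $x$ is real and $y$ is imaginary. The quotient $S^4/Q_8$ is a cone over $\PP^3(\RR)$, so the classes of $1$ and $-1$ each contribute $1$ to $h^*(I)$. The fixed locus of $\mathbf i$ is homotopy equivalent to $S^3$, and that of $\mathbf j$ consists of two points. The centralizers $\langle\mathbf i\rangle$ and $\langle\mathbf j\rangle$ act trivially on them. Hence $h^*(I)=1+1+2+2=6$.

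On the other hand, $R$ consists of two copies of $X(\RR)/Q_8\simeq\PP^3(\RR)\times[0,\infty)$, indexed by $\gamma=\pm1$. Hence $h^*(R)=8$.
\end{example}

\subsection{Proofs of the classification theorems.}

\begin{proof}[Proof of Theorem \ref{dim}]
The positive statements follow from \eqref{sawin} for $d=0$, and from Theorem \ref{low} otherwise. Examples \ref{excurve}, \ref{exsurf}, \ref{exthree} and \ref{exgerbe} violate \eqref{ST} in the first dimension excluded by items 1, 2, 3 and 4 respectively. Taking the product with $\PP^1$ preserves each of the four classes of stacks and doubles both sides of \eqref{ST}. This gives examples in all higher dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
The positive statements follow from Theorem \ref{cyclic} and Corollary \ref{quot}. If $4$ divides $\#\Gamma$, then $\Gamma$ contains $(\ZZ/2)^2$ or $\ZZ/4$. So all stabilizers of Example \ref{excurve}, or all those of Example \ref{exq}, embed in $\Gamma$.

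If the Sylow $2$-subgroups of $\Gamma$ are not cyclic, then $\Gamma$ has a subgroup $H$ isomorphic to $(\ZZ/2)^2$ or $Q_8$. The same two examples give a variety $X$ such that $[X/H]$ violates \eqref{ST}. Finally, $[X/H]\simeq[X'/\Gamma]$ for the induced variety $X'=(\Gamma\times X)/H$.
\end{proof}

\end{document}
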